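\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\eps}{\epsilon}
\newcommand{\crit}{{2^\star}}
\newcommand{\ua}{u_\alpha}
\newcommand{\zai}{z_{\alpha,i}}
\newcommand{\zaj}{z_{\alpha,j}}
\newcommand{\mai}{\mu_{\alpha,i}}
\newcommand{\maj}{\mu_{\alpha,j}}
\newcommand{\tuai}{\tilde{u}_{\alpha,i}}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the sharp multiscale control]{A short proof of the sharp multiscale control for high order critical equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B44, Secondary 35J35, 35J60, 35J08, 58J05}
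\keywords{critical elliptic equations, bubbles, pointwise estimates, Riesz potential}

\begin{document}

\begin{abstract}
Robert proved that solutions of bounded energy to critical equations $\Delta_g^k\ua+\mathrm{lot}=|\ua|^{\crit-2}\ua$ on a closed manifold are dominated pointwise by the sup-norm of their weak limit plus finitely many standard bubbles. We give a short, self-contained proof of the full theorem. One selection of concentration points gives the estimate up to a small scale-invariant error, and one truncation in Green's formula removes the error. This second step does not depend on the relative positions or sizes of the bubbles.
\end{abstract}
\maketitle

\section{Introduction and statement of the theorem}
Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $n$, and $k$ is an integer with $2\leq 2k<n$. We write $\Delta_g:=-\mathrm{div}_g\nabla$ and $\crit:=\frac{2n}{n-2k}$. This paper concerns solutions, of any sign, to
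\begin{equation}\label{eq:ua}
P_\alpha\ua=|\ua|^{\crit-2}\ua\quad\text{in }M,
\end{equation}
where the $P_\alpha$ are symmetric coercive operators with leading part $\Delta_g^k$. When such solutions blow up, rescaling leads to the equation
\begin{equation}\label{eq:lim}
\Delta_\xi^kU=|U|^{\crit-2}U\quad\text{in }\rn
\end{equation}
for the Euclidean metric $\xi$. Its positive solutions, classified by Wei-Xu \cite{WX}, are the model for the \emph{bubbles}
$$W_{z,\mu}(x):=\left(\frac{\mu}{\mu^2+d_g(x,z)^2}\right)^{\frac{n-2k}{2}},\qquad x,z\in M,\ \mu>0.$$
In the energy space, blow-up is described by the decomposition of Struwe \cite{Struwe}, extended to all $k$ by Mazumdar \cite{Maz}. The pointwise counterpart is the following theorem.

\begin{theorem}[Robert \cite{Rob}]\label{th:main}
Let $(P_\alpha)_\alpha\to P_\infty$ be of type (SCC), see Definition \ref{def:scc}. Let $\ua\in C^{2k}(M)$ solve \eqref{eq:ua}, with $\Vert\ua\Vert_{\crit}\leq\Lambda$ for all $\alpha$ and $\max_M|\ua|\to+\infty$ as $\alpha\to+\infty$. Then, up to extraction, one can find $u_\infty\in C^{2k}(M)$, $C>0$, $N\geq1$ and convergent sequences $(z_{\alpha,1})_\alpha,\dots,(z_{\alpha,N})_\alpha$ in $M$ such that $\mai:=|\ua(\zai)|^{-\frac{2}{n-2k}}\to0$ for each $i$ and
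\begin{equation}\label{est:main}
|\ua|\leq C\Vert u_\infty\Vert_\infty+C\sum_{i=1}^NW_{\zai,\mai}\quad\text{in }M\text{, for all }\alpha.
\end{equation}
In addition:
\begin{enumerate}
\item[(i)] $\ua\to u_\infty$ in $C^{2k}_{loc}(M\setminus S)$, where $S:=\{\lim_\alpha\zai:1\leq i\leq N\}$.
\item[(ii)] For $i\neq j$, the ratio $d_g(\zai,\zaj)/\mai$ has a limit $c_{i,j}\in(0,+\infty]$. If this limit is finite, then $\maj=o(\mai)$.
\item[(iii)] For each $i$, there is a nonzero solution $U_i\in C^{2k}(\rn)\cap D_k^2(\rn)$ to \eqref{eq:lim} with
$$\tuai:=\mai^{\frac{n-2k}{2}}\ua(\exp_{\zai}(\mai\,\cdot))\to U_i\quad\text{in }C^{2k}_{loc}(\rn\setminus S_i),$$
where $S_i:=\{\lim_\alpha\mai^{-1}\exp_{\zai}^{-1}(\zaj):j\neq i,\ c_{i,j}<+\infty\}$.
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of \cite{Rob}, where extraction is a standing convention. For $k=1$ and positive solutions it goes back to Druet-Hebey-Robert \cite{DHR}, whose proof was shortened by Druet-Hebey \cite{DH}. Premoselli \cite{Pre} treated sign-changing solutions for $k=1$.

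\smallskip\noindent For $k\geq2$ the maximum principle is not available, and we know of two methods. Robert, in \cite{RobLoc} for one bubble and in \cite{Rob} in general, views $|\ua|^{\crit-2}$ as a Hardy potential with several poles. He estimates the corresponding Green's function and its derivatives, orders the concentration points, and works region by region, first with a loss in the exponents and then sharply. Carletti-Premoselli \cite{CP} follow the strategy of \cite{Pre} on Euclidean domains. They invert the operator linearized at a bubble-tree in weighted spaces, and conclude by a nonlinear perturbation argument. The papers \cite{Pre,CP} also estimate the difference between $\ua$ and the bubble-tree and allow operators with a kernel. Neither feature is part of Theorem \ref{th:main}, and we do not pursue them.

\smallskip\noindent Our proof has no Hardy potential, no linearization and no ordering of the bubbles. Set
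$$m:=\frac{n-2k}{2},\qquad p:=\crit-1,\qquad I(f)(x):=\int_M\frac{f(y)}{d_g(x,y)^{2m}}\,dv_g(y),$$
and let $W$ be the sum of the bubbles and $R$ the distance to the set of their centers. A maximal family of concentration points gives, for every $\eps>0$, a constant $A$ such that
$$|\ua|\leq\eps R^{-m}+A(1+W).$$
The usual bound on the Green's function of $P_\alpha$ gives $|\ua|\leq C_0I(|\ua|^p)$. The main observation is that these two inequalities alone force the term $\eps R^{-m}$ to disappear. The reason is the elementary estimate
\begin{equation}\label{est:key}
I\big(\min\{\eps R^{-m},KW\}^p\big)\leq C\eps^{p-1}KW\quad\text{for all }\eps,K>0,
\end{equation}
which holds for any configuration of bubbles. Its right-hand side is \emph{linear} in $K$ and has the \emph{sharp} decay. Hence the part of the error lying below $KW$ can be absorbed, however large $K$ is. The part above $KW$ is small and is bounded by its own $p$-th power, so it vanishes. This is Lemma \ref{lem:trunc}.

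\smallskip\noindent Several ingredients are borrowed. Selecting points by maximizing a weighted quotient and counting them by their energy is the scheme of \cite{DHR,Rob}; our weight merges the two selections of \cite{Rob} into one. Condition \eqref{sep} below is the classical separation of bubbles, see Bahri-Coron \cite{BC}. We prove \eqref{est:key} by cutting integrals at a well-chosen radius, as Hedberg does in \cite{Hed}. Related endpoint bounds in weak Lebesgue spaces give the decay of a single solution in Jannelli-Solimini \cite{JS} and V\'etois \cite{Vet}. Absorbing a term that is small in a critical norm is familiar from Brezis-Kato \cite{BK} and Chen-Li-Ou \cite{CLO}, and Devillanova-Solimini \cite{DS} used it to get integral bounds for multi-bubble sequences when $k=1$. We have not seen Lemma \ref{lem:trunc} in the literature.

\smallskip\noindent The only results used without proof are linear elliptic estimates, Sobolev embeddings and basic functional analysis. In particular, we need neither Struwe's decomposition nor the regularity theory for critical equations. The smoothness of $u_\infty$ and of the $U_i$ will come from the pointwise bound.

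\section{Notations and preliminary material}
We denote by $H_l^s$ the Sobolev space of functions with $l$ derivatives in $L^s$, and by $D_k^2(\rn)$ the completion of $C_c^\infty(\rn)$ under $\Vert\Delta_\xi^{k/2}\cdot\Vert_2$, where $\Delta^{k/2}$ means $\nabla\Delta^{(k-1)/2}$ for odd $k$. Geodesic balls are written $B_r(x)$, and $i_g$ is the injectivity radius. Tangent spaces are identified isometrically with $\rn$. From now on $\alpha$ runs through a sequence tending to $+\infty$, and constants never depend on $\alpha$. We let $q:=\crit/p=\frac{2n}{n+2k}>1$ be the exponent conjugate to $\crit$, and we record that
$$m(p-1)=2k,\qquad mp=n-m,\qquad 2mp=n+2k.$$

\begin{defi}[\cite{Rob}]\label{def:scc}
The family $(P_\alpha)_\alpha\to P_\infty$ is of type (SCC) if
$$P_\alpha=\Delta_g^k+\sum_{i=0}^{k-1}(-1)^i\nabla^i(A_\alpha^{(i)}\nabla^i)\quad\text{for }\alpha\leq\infty,$$
and the following holds for some $\theta\in(0,1)$ and $c>0$. Each $A_\alpha^{(i)}$ is a $C^{i,\theta}$ field of symmetric bilinear forms on $i$-tensors, $A_\alpha^{(i)}\to A_\infty^{(i)}$ in $C^{i,\theta}$, and $\int_MuP_\alpha u\,dv_g\geq c\Vert u\Vert_{H_k^2}^2$ for all $\alpha$ and all $u\in H_k^2(M)$.
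\end{defi}

We use the interior estimates of Agmon-Douglis-Nirenberg \cite{ADN} in the following form. Let $L$ be an operator of order $2k$ on a bounded open set $\Omega\subset\rn$, with $C^{0,\theta}$ coefficients and with the principal part of $\Delta_h^k$ for a smooth metric $h$. If $\omega\subset\subset\Omega$, $1<\sigma,s<\infty$ and $v\in H_{2k}^\sigma(\Omega)$, then
\begin{equation}\label{adn}
\begin{aligned}
\Vert v\Vert_{H_{2k}^s(\omega)}&\leq C\big(\Vert Lv\Vert_{L^s(\Omega)}+\Vert v\Vert_{L^\sigma(\Omega)}\big),\\
\Vert v\Vert_{C^{2k,\theta}(\omega)}&\leq C\big(\Vert Lv\Vert_{C^{0,\theta}(\Omega)}+\Vert v\Vert_{L^\sigma(\Omega)}\big).
\end{aligned}
\end{equation}
Each left-hand side is finite when the right-hand side is, and $C$ depends on $L$ only through its ellipticity and the $C^{0,\theta}$ norms of its coefficients.

\smallskip\noindent In normal coordinates at $z\in M$, we have $P_\alpha=\sum_{|\beta|\leq2k}a_\beta\partial^\beta$, where the $a_\beta$ are bounded in $C^{0,\theta}(B_{i_g/2}(0))$ uniformly in $z$ and $\alpha$. In the chart $X\mapsto\exp_z(rX)$, the operator $r^{2k}P_\alpha$ becomes
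\begin{equation}\label{resc}
\sum_{|\beta|\leq2k}r^{2k-|\beta|}a_\beta(rX)\partial^\beta.
\end{equation}
So \eqref{adn} applies to \eqref{resc} on $B_1(0)$, uniformly in $z$, $\alpha$ and $r\leq i_g/2$. As $r\to0$, the coefficients of \eqref{resc} tend to those of $\Delta_\xi^k$ in $C^{0,\theta}_{loc}(\rn)$, uniformly in $z$ and $\alpha$.

\begin{lemma}\label{lem:cpct}
Let $(\ua)_\alpha$ be as in Theorem \ref{th:main}. Let $(\Omega,L,v_\alpha)$ be either $(M,P_\infty,\ua)$ or $\big(\rn,\Delta_\xi^k,\mu_\alpha^m\ua(\exp_{z_\alpha}(\mu_\alpha\cdot))\big)$, where $z_\alpha\in M$ and $0<\mu_\alpha\to0$. Up to extraction:
\begin{enumerate}
\item[(a)] $v_\alpha\to v$ a.e., where $v\in L^{\crit}(\Omega)\cap H^q_{2k,loc}(\Omega)$ solves $Lv=|v|^{p-1}v$ in $\Omega$;
\item[(b)] $v_\alpha\to v$ in $C^{2k}_{loc}$ on every open set where $(v_\alpha)_\alpha$ is locally uniformly bounded;
\item[(c)] if $v\in L^\infty(\Omega)$, then $v\in C^{2k}(\Omega)$.
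\end{enumerate}
\end{lemma}

\begin{proof}
We have $L_\alpha v_\alpha=|v_\alpha|^{p-1}v_\alpha$, where the coefficients of $L_\alpha$ tend to those of $L$ in $C^{0,\theta}_{loc}$. Also $\limsup_\alpha\Vert v_\alpha\Vert_{L^{\crit}(\omega)}\leq\Lambda$ for every compact $\omega\subset\Omega$. Thus $L_\alpha v_\alpha$ is bounded in $L^q_{loc}$, and $v_\alpha$ is bounded in $H^q_{2k,loc}$ by \eqref{adn}. A subsequence converges weakly in this space, almost everywhere, and strongly in $L^p_{loc}$ because $p<\crit$. With Fatou's lemma, this gives (a). Where $v_\alpha$ is locally uniformly bounded, the first estimate in \eqref{adn} bounds it in $C^1_{loc}$, and the second then bounds it in $C^{2k,\theta}_{loc}$. This gives (b). The same two steps applied to $v$ give (c).
\end{proof}

\section{Exhaustion of the concentration points in one step}
Let $(\ua)_\alpha$ be as in Theorem \ref{th:main}.

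\begin{defi}
Property $(H_N)$ holds if, along some subsequence, there are $\delta>0$ and points $z_{\alpha,1},\dots,z_{\alpha,N}$ such that $\mai:=|\ua(\zai)|^{-1/m}\to0$ and
\begin{gather}
|\ua|\leq4^m|\ua(\zai)|\quad\text{in }B_{\delta\mai}(\zai),\text{ for all }i,\label{peak}\\
\frac{\mai^2+\maj^2+d_g(\zai,\zaj)^2}{\mai\maj}\to+\infty\quad\text{for all }i\neq j.\label{sep}
\end{gather}
We then write $W_{\alpha,i}:=W_{\zai,\mai}$, $W_\alpha:=\sum_iW_{\alpha,i}$ and $R_\alpha:=\min_id_g(\cdot,\zai)$.
\end{defi}

Maximum points of $|\ua|$ show that $(H_1)$ holds. Whenever $(H_N)$ holds, we extract so that the $\zai$ converge, the ratios $\maj/\mai$ and $d_g(\zai,\zaj)/\mai$ converge in $[0,+\infty]$, and the limits defining $S_i$ exist. We also arrange that Lemma \ref{lem:cpct} applies to $\ua$ and to each $\tuai$, and we call the limits $u_\infty$ and $U_i$.

\begin{lemma}\label{lem:pos}
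Under $(H_N)$, assertion (ii) of Theorem \ref{th:main} holds. Moreover, for $j\neq i$,
\begin{equation}\label{others}
\mai^mW_{\alpha,j}(\exp_{\zai}(\mai\,\cdot))\to0\quad\text{locally uniformly in }\rn\setminus S_i.
\end{equation}
\end{lemma}

\begin{proof}
If $\maj=o(\mai)$, then $|\ua(\zaj)|/|\ua(\zai)|\to+\infty$, so \eqref{peak} forces $c_{i,j}\geq\delta$. Now suppose $c_{i,j}<+\infty$. By \eqref{sep}, either $\maj=o(\mai)$ or $\mai=o(\maj)$. The second case gives $c_{j,i}\geq\delta$ and hence $c_{i,j}=+\infty$, so it is excluded. This proves (ii).

Let $x=\exp_{\zai}(\mai X)$, with $X$ in a compact subset of $\rn\setminus S_i$. If $c_{i,j}=+\infty$, then $\mai^mW_{\alpha,j}(x)\leq(\mai/d_g(x,\zaj))^m\to0$. Otherwise $d_g(x,\zaj)\geq\mai/C$ for large $\alpha$, so $\mai^mW_{\alpha,j}(x)\leq C(\maj/\mai)^m\to0$.
\end{proof}

\begin{lemma}\label{lem:count}
Under $(H_N)$, each $U_i$ lies in $D_k^2(\rn)\setminus\{0\}$, and $N\leq C(n,k)\Lambda^{\crit}$.
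\end{lemma}

\begin{proof}
By \eqref{peak} and Lemma \ref{lem:cpct}(b), $\tuai\to U_i$ uniformly near $0$. Since $|\tuai(0)|=1$, we get $U_i\not\equiv0$. As $|U_i|^{p-1}U_i\in L^q(\rn)$, Sobolev's inequality and the Riesz representation theorem provide $V\in D_k^2(\rn)$ with $\Delta_\xi^kV=|U_i|^{p-1}U_i$ weakly. The function $U_i-V\in L^{\crit}(\rn)$ is polyharmonic, so its Fourier transform is supported at the origin. It is therefore a polynomial, hence zero. Thus $U_i\in D_k^2(\rn)$ and
$$\Vert U_i\Vert_{\crit}^2\leq C\Vert\Delta_\xi^{k/2}U_i\Vert_2^2=C\Vert U_i\Vert_{\crit}^{\crit},$$
so that $\int_{\rn}|U_i|^{\crit}dX\geq1/C(n,k)$.

Take compact sets $\omega_i\subset\rn\setminus S_i$. We have $\mai^mW_{\alpha,i}(\exp_{\zai}(\mai X))=(1+|X|^2)^{-m}$. So \eqref{others} shows that, for large $\alpha$, $W_{\alpha,i}>W_{\alpha,j}$ on $\exp_{\zai}(\mai\omega_i)$ for every $j\neq i$. These $N$ sets are therefore pairwise disjoint, and Fatou's lemma gives $\sum_i\int_{\omega_i}|U_i|^{\crit}dX\leq\Lambda^{\crit}$. We conclude by letting $\omega_i$ increase to $\rn\setminus S_i$.
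\end{proof}

From now on, $N$ is the largest integer for which $(H_N)$ holds, and we work along a corresponding subsequence.

\begin{proposition}\label{prop:weak}
For every $\eps>0$, there is $A\geq1$ such that
\begin{equation}\label{est:weak}
|\ua|\leq\eps R_\alpha^{-m}+A(1+W_\alpha)\quad\text{in }M\text{, for all }\alpha.
\end{equation}
\end{proposition}

\begin{proof}
Suppose this fails for some $\eps$. Each $\ua$ is bounded, so along a subsequence there are $A_\alpha\to+\infty$ such that
$$\max_M\frac{|\ua|}{F_\alpha}>1,\quad\text{where }F_\alpha:=\eps R_\alpha^{-m}+A_\alpha(1+W_\alpha).$$
The quotient is continuous and vanishes at the $\zai$. Let $y_\alpha$ be a maximum point, and set $\nu_\alpha:=|\ua(y_\alpha)|^{-1/m}$. Comparing $\nu_\alpha^{-m}$ with each term of $F_\alpha(y_\alpha)$, we find
$$\nu_\alpha\to0,\qquad R_\alpha(y_\alpha)\geq\eps^{1/m}\nu_\alpha,\qquad\frac{\mai^2+d_g(y_\alpha,\zai)^2}{\mai\nu_\alpha}\geq A_\alpha^{1/m}\to+\infty.$$
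If $d_g(x,y_\alpha)<\frac12\eps^{1/m}\nu_\alpha$, then $d_g(x,\zai)\geq\frac12d_g(y_\alpha,\zai)$ for all $i$. Hence $F_\alpha(x)\leq4^mF_\alpha(y_\alpha)$, and the choice of $y_\alpha$ gives $|\ua(x)|\leq4^m|\ua(y_\alpha)|$. So $(H_{N+1})$ holds with $z_{\alpha,N+1}:=y_\alpha$, a contradiction.
\end{proof}

\section{From weak to strong control: proof of Theorem \ref{th:main}}
We use Proposition \ref{prop:green} and Lemma \ref{lem:trunc}, whose proofs are independent of this section and the previous one. The first gives
\begin{equation}\label{est:int}
|\ua|\leq C_0I(|\ua|^p)\quad\text{in }M.
\end{equation}
Fix $\eps>0$ smaller than the thresholds $\eps_0$ of Lemma \ref{lem:trunc} for $N$ and for $N+1$ bubbles.

\medskip\noindent{\bf Step 1: the bound with a constant term.} The bubble $W_{z_{\alpha,1},1}$ lies between $(1+(\diam M)^2)^{-m}$ and $1$. After enlarging $A$, it can replace the constant $1$ in \eqref{est:weak}, and adding it to our $N$ bubbles does not change $R_\alpha$. So \eqref{est:int} and Lemma \ref{lem:trunc} give $C_2>0$ with
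\begin{equation}\label{est:one}
|\ua|\leq C_2(1+W_\alpha)\quad\text{in }M.
\end{equation}
Since $W_\alpha\to0$ locally uniformly in $M\setminus S$, we get $|u_\infty|\leq C_2$ a.e. Lemma \ref{lem:cpct}(b),(c) then yields (i) and $u_\infty\in C^{2k}(M)$. If $u_\infty\not\equiv0$, then \eqref{est:one} implies \eqref{est:main}.

\medskip\noindent{\bf Step 2: the case $u_\infty\equiv0$.} Let $A$ be given by Proposition \ref{prop:weak} for $\eps/2$, and define $\eta>0$ by $A=\frac\eps2\eta^{-m}$. On $\{R_\alpha\leq\eta\}$ we then have
$$|\ua|\leq\eps R_\alpha^{-m}+AW_\alpha.$$
For large $\alpha$ this also holds on $\{R_\alpha>\eta\}$, because $\ua\to0$ uniformly there by (i), while $R_\alpha\leq\diam M$. Lemma \ref{lem:trunc} gives $|\ua|\leq CW_\alpha$, which is \eqref{est:main}.

\medskip\noindent{\bf Step 3: the profiles.} Rescaling \eqref{est:one} and using \eqref{others}, we obtain
$$|\tuai(X)|\leq C_2(1+|X|^2)^{-m}+o(1)\quad\text{locally uniformly in }\rn\setminus S_i.$$
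In particular $U_i\in L^\infty(\rn)$. By Lemma \ref{lem:cpct}, $\tuai\to U_i$ in $C^{2k}_{loc}(\rn\setminus S_i)$, and $U_i\in C^{2k}(\rn)$ solves \eqref{eq:lim}. Together with Lemma \ref{lem:count}, this is (iii). Assertion (ii) is in Lemma \ref{lem:pos}, so Theorem \ref{th:main} is proved.\qed

\begin{remark}
The proof in \cite{Rob} shows that the factor in front of $\Vert u_\infty\Vert_\infty$ can be any number larger than $1$. We recover this as follows. Let $f_\alpha:=|\ua|^{p-1}\ua\mathbf{1}_{\{|\ua|\leq2C_2\}}$. By dominated convergence, $f_\alpha\to P_\infty u_\infty$ in $L^n(M)$. The isomorphisms $P_\alpha$ of Proposition \ref{prop:green} converge in norm to the isomorphism $P_\infty$, so $P_\alpha^{-1}f_\alpha\to u_\infty$ uniformly. By \eqref{est:one}, $|P_\alpha\ua-f_\alpha|\leq(2C_2W_\alpha)^p$. Proposition \ref{prop:green} and \eqref{est:pot} then give $|\ua-u_\infty|\leq o(1)+CW_\alpha$ uniformly in $M$.
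\end{remark}

\section{Green's function: the upper bound}
The next statement is the standard bound $|G_\alpha(x,y)|\leq Cd_g(x,y)^{2k-n}$, see \cite[Theorem C.1]{RobLoc}. For completeness we prove it by a classical duality argument, which also appears in \cite[Section 7]{Rob}.

\begin{proposition}\label{prop:green}
For $\alpha\leq\infty$, the map $P_\alpha:H_{2k}^n(M)\to L^n(M)$ is an isomorphism. There is $C_0>0$, independent of $\alpha$, such that $|P_\alpha^{-1}f|\leq C_0I(|f|)$ for all $f\in L^\infty(M)$.
\end{proposition}

\begin{proof}
The map $P_\alpha$ is a compact perturbation of the isomorphism $(\Delta_g+1)^k$, and it is injective by coercivity. So it has a bounded inverse $T$, which is symmetric. Since $H_{2k}^n(M)\subset C^0(M)$, for each $x$ there is $G_x\in L^{n/(n-1)}(M)$ with $Tf(x)=\int_MG_xf\,dv_g$. Coercivity and Sobolev's inequality give $\Vert Tf\Vert_{\crit}\leq C\Vert f\Vert_q$. Applying \eqref{adn} to \eqref{resc}, and using $n/\crit=m$, we get
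\begin{equation}\label{est:loc}
|Tf(x)|\leq Cr^{-m}\Vert Tf\Vert_{L^{\crit}(B_r(x))}\quad\text{if }f=0\text{ in }B_r(x)\text{ and }r\leq i_g/2.
\end{equation}
Fix $x\neq y$ and set $r:=\frac{i_g}{4\diam M}d_g(x,y)\leq\frac14d_g(x,y)$. Let $f,h\in L^\infty(M)$ vanish outside $B_r(y)$ and $B_r(x)$ respectively. By \eqref{est:loc} at each point of $B_r(y)$, we have $|Th|\leq Cr^{-m}\Vert h\Vert_q$ in $B_r(y)$. Therefore
$$\Big|\int_Mh\,Tf\,dv_g\Big|=\Big|\int_Mf\,Th\,dv_g\Big|\leq Cr^{-m}\Vert h\Vert_q\Vert f\Vert_1.$$
As $h$ is arbitrary, $\Vert Tf\Vert_{L^{\crit}(B_r(x))}\leq Cr^{-m}\Vert f\Vert_1$, and \eqref{est:loc} gives $|Tf(x)|\leq Cr^{-2m}\Vert f\Vert_1$. As $f$ is arbitrary, $|G_x|\leq Cr^{-2m}\leq C_0d_g(x,\cdot)^{-2m}$ a.e.\ in $B_r(y)$. Countably many such balls cover $M\setminus\{x\}$, and the result follows.
\end{proof}

\section{A truncation lemma}
In this section $N\geq1$, $z_1,\dots,z_N\in M$ and $\mu_1,\dots,\mu_N>0$ are arbitrary. In particular, the points may coincide. We set
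$$W_i:=W_{z_i,\mu_i},\qquad W:=\sum_{i=1}^NW_i,\qquad R:=\min_id_g(\cdot,z_i).$$
Constants denoted by $C$ depend only on $(M,g)$, $k$ and $N$.

\begin{lemma}\label{lem:trunc}
Given $C_0>0$, there are $\eps_0,C_1>0$, depending only on $(M,g)$, $k$, $N$ and $C_0$, with the following property. If $A\geq1$ and $u\in C^0(M)$ satisfy
$$0\leq u\leq C_0I(u^p)\quad\text{and}\quad u\leq\eps_0R^{-m}+AW,$$
then $u\leq2C_1A^pW$.
\end{lemma}

\begin{proof}
The first two steps establish \eqref{est:key} together with
\begin{equation}\label{est:pot}
I(R^{-mp})\leq CR^{-m},\qquad I(W^p)\leq CW,
\end{equation}
which are familiar estimates of Giraud type.

\medskip\noindent{\bf Step 1: potentials of functions below $R^{-m}$.} Balls of any radius $r>0$ have volume at most $Cr^n$. Summing over dyadic annuli, the integral of $d_g(x,\cdot)^{-\gamma}$ is $O(r^{n-\gamma})$ over $B_r(x)$ when $0<\gamma<n$, and over $M\setminus B_r(x)$ when $\gamma>n$. Since $mp=n-m$, for all $x\in M$ and $r>0$ we get
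\begin{equation}\label{morrey}
\int_{B_r(x)}R^{-mp}dv_g\leq Cr^{n-mp}+\sum_{i=1}^N\int_{B_r(z_i)}d_g(\cdot,z_i)^{-mp}dv_g\leq Cr^m.
\end{equation}
It follows that
\begin{equation}\label{hedberg}
I(f^p)(x)\leq Cr^{-m}\quad\text{if }0\leq f\leq R^{-m}\text{ in }M\text{ and }f\leq r^{-m}\text{ in }B_r(x).
\end{equation}
Indeed, $B_r(x)$ contributes at most $Cr^{-mp}r^{2k}=Cr^{-m}$. For $l\geq0$, the annulus $B_{2^{l+1}r}(x)\setminus B_{2^lr}(x)$ contributes at most $C(2^lr)^{-2m}(2^lr)^m$ by \eqref{morrey}, and these terms sum to $Cr^{-m}$. Taking $f=R^{-m}$ and $r=R(x)/2$ in \eqref{hedberg} gives the first inequality in \eqref{est:pot}.

\medskip\noindent{\bf Step 2: proof of \eqref{est:key}.} Replacing $K$ by $K/\eps$, we may assume $\eps=1$. Since $\min\{R^{-m},KW\}\leq\sum_i\min\{R^{-m},KW_i\}$, it is enough to show that
$$I(f^p)\leq CKW_i\quad\text{for }f:=\min\{R^{-m},KW_i\}.$$
Write $KW_i=s^m\rho^{-2m}$, where $s:=K^{1/m}\mu_i$ and $\rho:=(\mu_i^2+d_g(\cdot,z_i)^2)^{1/2}$. Fix $x\in M$ and let $D:=B_{\rho(x)/2}(x)$. As $\rho$ is $1$-Lipschitz, $f\leq4^mKW_i(x)$ in $D$. So \eqref{hedberg}, applied to $f\mathbf{1}_D$ with $r^{-m}=4^mKW_i(x)$, gives
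$$I(f^p\mathbf{1}_D)(x)\leq CKW_i(x).$$
Next, by \eqref{morrey} and $2mp=n+2k$,
$$\int_Mf^pdv_g\leq\int_{B_s(z_i)}R^{-mp}dv_g+s^{mp}\int_{M\setminus B_s(z_i)}d_g(\cdot,z_i)^{-n-2k}dv_g\leq Cs^m,$$
because $mp-2k=m$. Hence
$$I(f^p\mathbf{1}_{M\setminus D})(x)\leq C\rho(x)^{-2m}s^m=CKW_i(x).$$
This proves \eqref{est:key}. Since $W\leq NR^{-m}$, the choice $\eps=N$, $K=1$ gives the second inequality in \eqref{est:pot}.

\medskip\noindent{\bf Step 3: truncation.} Let $\eps_0>0$ and $K\geq A$, to be chosen below. Let $t\geq0$ be the smallest number such that
$$u\leq KW+tR^{-m}\quad\text{in }M\setminus\{z_1,\dots,z_N\}.$$
By hypothesis, $t\leq\eps_0$. Away from the $z_i$ we have
$$u\leq AW+\min\{\eps_0R^{-m},KW\}+tR^{-m}.$$
This follows from the hypothesis where the minimum equals $\eps_0R^{-m}$, and from the definition of $t$ elsewhere. We insert this bound in $u\leq C_0I(u^p)$. By \eqref{est:key} and \eqref{est:pot},
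$$u\leq C_1\left(A^pW+\eps_0^{p-1}KW+t^pR^{-m}\right),$$
where $C_1\geq1$ depends only on $(M,g)$, $k$, $N$ and $C_0$. Now choose $\eps_0$ so that $C_1\eps_0^{p-1}=\frac12$, and take $K:=2C_1A^p\geq A$. Since $t\leq\eps_0$, we obtain
$$u\leq KW+\tfrac t2R^{-m}.$$
The minimality of $t$ forces $t=0$. So $u\leq KW$ away from the $z_i$, and everywhere by continuity.
\end{proof}

\end{document}
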